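# The solution of three-heap Zeruclid

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Zeruclid, a move removes from one heap a positive multiple of the smallest non-zero heap. Duchêne, Heinrich, Larsson and Parreau solved the three-heap positions whose smallest heap is 1. We solve all three-heap positions and give a polynomial-time strategy. For each size of the smallest heap we obtain a closed form for the losing positions and show that they are Fibonacci-automatic. They follow a scaled Wythoff sequence up to a logarithmic error, and this error really occurs whenever the smallest heap is at least 2. We also show that, for a fixed smallest heap, each positive Sprague–Grundy value stays near the diagonal and is eventually periodic along it.

## 1. Introduction

Put φ = (1+√5)/2 and λ = 1/φ, so that λ + λ² = 1. Let F₀ = 0, F₁ = 1, … be the Fibonacci numbers.

A position of three-heap Zeruclid is an unordered triple of non-negative integers. A move subtracts from any one heap a positive multiple of the smallest non-zero heap, leaving it non-negative. A player who cannot move loses. A position is *P* if the player to move loses, and *N* otherwise. We write G for the Sprague–Grundy function.

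### Previous results

The two-heap game has essentially the same P-positions as the game Euclid of Cole and Davie [1]. For three heaps, the best results we know are those of Duchêne, Heinrich, Larsson and Parreau [3, §3].

- Their main theorem solves the positions (1,b,c), or equivalently the push-the-button compound Nim ⊚ Euclid. The losing pairs b ≤ c are the Wythoff pairs (⌊nφ⌋, ⌊nφ²⌋), with the pairs (Fₙ−1, Fₙ₊₁−1), n ≥ 1, deleted for odd n and inserted for even n. They also give a recursive description and one in Fibonacci numeration.
- For general 1 ≤ a ≤ b ≤ c they prove that φb < c < φb+a is necessary for a P-position. They also show that, given 1 ≤ a ≤ b, each residue class modulo a contains exactly one c ≥ 0 for which (a,b,c) is P.
- For a = 1 they observe, from a computer plot, that small positive values of G seem to lie near the diagonal b = c.

To our knowledge, the P-positions have not been determined for any a ≥ 2. The related games in [2, 5] do not allow a heap to be emptied. Fibonacci-automatic solutions of some two-heap Wythoff variants appear in [9].

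### New results

Call (a,b,c), with a ≤ b ≤ c, **critical** if

- a = 0 and c ≤ φb, or
- a ≥ 1 and φb < c < φb+a.

For 1 ≤ a ≤ b put

$$
I(a,b)=\begin{cases}
\{0\} & \text{if } b<\varphi a,\\
(b-\varphi a,\ b/\varphi) & \text{if } \varphi a<b<\varphi^2a,\\
((b-a)/\varphi,\ b/\varphi) & \text{if } b>\varphi^2a .
\end{cases}
$$

This interval has length less than a. In the middle case the length is φa − λ²b < φa − λa = a. So I(a,b) contains at most one integer x ≡ c (mod a).

If (a,b,c) is critical, a ≥ 1, and such an x exists, the **reduction** of (a,b,c) is the triple (a,b,x), sorted. We shall see that it is again critical. The **depth** of a critical position is the number of times it can be reduced in succession.

**Theorem 1 (complete solution).** *A position (a,b,c) is P if and only if it is critical and has even depth. The outcome, and a winning move if one exists, can be computed with O(log c) arithmetic operations, including integer square roots, on integers of O(log c) bits.*

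For example, (7,12,20) reduces to (6,7,12) and then to (0,6,7), so it is P.

Now fix a ≥ 1 and let J = (0,a]. For an integer u and t ∈ J, let f_u(t) be the element of J congruent to −u − λt modulo a. Define

$$
W_{u,v}=\bigcup_{k\ge0}(f_u\circ f_v)^k\bigl(J\setminus f_u(J)\bigr).
$$

This set depends only on u and v modulo a. We call a pair (b,c) with a ≤ b ≤ c critical, P or N according as (a,b,c) is.

Below, intervals may be single points. A *geometric family* is a set $\bigcup_{k\ge0}(\xi+\lambda^{pk}H)$, where H is an interval and p is a positive even integer. A set of pairs is *Fibonacci-automatic* if a finite automaton recognises it from the two Zeckendorf representations, read in parallel.

**Theorem 2 (closed form).** *Fix a ≥ 1. There are at most 2a² exceptional sequences of critical pairs (xₙ, xₙ₊₁), n ≥ 0, such that the following hold.*

1. *A non-exceptional pair (b,c), with a ≤ b ≤ c, is P if and only if c − φb ∈ W_{b,c}.*
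2. *Outcomes alternate along each exceptional sequence. Moreover xₙ = αFₙ + βFₙ₊₁ + γₙ, with α, β rational and (γₙ) eventually periodic.*
3. *Each W_{u,v} is a finite union of intervals and geometric families. All their endpoints and centres ξ are computable elements of ℚ(φ).*
4. *The set of P-pairs is Fibonacci-automatic.*

The case a = 1 gives the main theorem of [3]; see §3.5.

Let Π_{u,v}(N) be the number of P-pairs with a ≤ b ≤ N and (b,c) ≡ (u,v) (mod a). Put

$$\Delta_{u,v}(N)=\Pi_{u,v}(N)-\frac{N}{\varphi a}.$$

For a = 1 this is bounded, by the theorem of [3]. No other value of a has this property in every class.

**Theorem 3 (sharp asymptotics).** *For N ≥ a we have Δ_{u,v}(N) = O(1 + log(N/a)), with an absolute constant. For every a ≥ 2, with j = ⌊a/2⌋,*

$$\limsup_{N\to\infty}\frac{|\Delta_{0,-j}(N)|}{\log N}>0 .$$

Thus the n-th P-pair of each class is (aφn, aφ²n) + O(a log n). For a ≥ 2, no formula of Beatty type with bounded corrections can describe every class.

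**Theorem 4 (positive values).** *Let g ≥ 1.*

1. *If 1 ≤ a ≤ b ≤ c and G(a,b,c) = g, then c − b ≤ 526ga.*
2. *For each a ≥ 1 there are p, N ≥ 1 such that, for all b,c ≥ N, we have G(a,b,c) = g if and only if G(a,b+p,c+p) = g.*

This proves the observation of [3] about small values and extends it to every a. The constant 526 is not optimised.

## 2. Proof of Theorem 1

The definition of a critical position comes from the necessary condition in [3]. The new point is that play among critical positions never branches.

**Lemma 5.** *A critical position has at most one critical option. It has one exactly when its reduction is defined, and that option is the reduction.*

*Proof.* The position (0,0,0) has no options. If 1 ≤ b ≤ c < φb, the options of (0,b,c) are (0,0,c) and (0,c−b,b). Neither is critical, because c > 0 and φ(c−b) < b.

Now let a ≥ 1 and φb < c < φb+a. There are three kinds of move.

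*Removing a* gives (0,b,c), which is not critical.

*Lowering b to b′ ≤ b−a.* If b′ = 0 we get (0,a,c), which is not critical since c > φa. Otherwise let m ≤ m′ be the numbers a, b′ in order. Then m+m′ ≤ b, so c > φ(m+m′) > φm′+m. Again the result is not critical.

*Lowering c to x ≡ c (mod a).* Here x ≤ c−a < φb, so the result is not critical if x ≥ b. If x < b, it is critical exactly in the following cases:

- x = 0 and b < φa;
- 0 < x < a and φa < b < φa+x;
- x ≥ a and φx < b < φx+a.

If b < φa, only the first case is possible. If φa < b < φ²a, the second case says x ∈ (b−φa, a). The third then says x ∈ [a, b/φ), because (b−a)/φ < a. If b > φ²a, only the third case is possible, and it says x ∈ ((b−a)/φ, b/φ), because now (b−a)/φ > a.

In each range the condition is x ∈ I(a,b). Every such x is less than c, so the move is legal. ∎

Let Q be the set of critical positions of even depth. By Lemma 5, no move joins two positions of Q, and every critical position of odd depth has a move into Q. It remains to find a move into Q from each non-critical (a,b,c).

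- If a = b = 0, move to (0,0,0).
- If a = 0 < b, then c > φb. The interval (λb, φb) has length b and irrational endpoints, so it contains an integer x ≡ c (mod b). Lowering c to x gives a critical position of depth 0.
- If a ≥ 1 and c < φb, remove a. This gives a critical position of depth 0.
- If a ≥ 1 and c > φb+a, let c* ≡ c (mod a) be the integer in (φb, φb+a). If (a,b,c*) has even depth, move there. Otherwise its reduction (a,b,x) has even depth. Since x ≡ c (mod a) and x < c, we can move directly to (a,b,x).

Hence Q is the set of P-positions.

A reduction changes the largest heap from c to b < c/φ, so the depth is at most log_φ c when c ≥ 1. Each reduction takes O(1) operations, using $\lfloor \varphi n\rfloor=\lfloor (n+\lfloor\sqrt{5n^2}\rfloor)/2\rfloor$ for n ≥ 0. The winning moves above need at most one further depth computation. ∎

## 3. Proof of Theorem 2

Fix a ≥ 1. From now on congruences are modulo a. The *class* of a pair is its pair of residues. For each b ≥ a and each residue v, there is exactly one critical pair (b,c) with c ≡ v.

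### 3.1 Reversing the reduction

Put t(x,y) = y − φx. For all x, y, d we have

$$t(y,\ x+y+d)=d-\lambda\,t(x,y). \tag{1}$$

Write f_u(t) = d_u(t) − λt. The *digit* d_u(t) is an integer congruent to −u, and 0 < d_u(t) ≤ φa. Each f_u is injective, because |λ(t−t′)| < a for t,t′ ∈ J.

For a critical pair (x,y) define

$$S(x,y)=(y,\ x+y+d),\qquad d=d_y(t(x,y)).$$

By (1), t(S(x,y)) = f_y(t(x,y)). This number lies in J and is irrational, so S(x,y) is critical. Its second coordinate is congruent to x. Hence (a,x,y) is an option of the position (a,S(x,y)), and by Lemma 5 it is the reduction. It follows that S is injective and reverses outcomes.

**Lemma 6.** *For a critical pair (b,c) with b > φ²a, the following are equivalent:*

*(i) (a,b,c) has a reduction;*

*(ii) (b,c) = S(x,b) for some critical pair (x,b);*

*(iii) t(b,c) ∈ f_b(J).*

*Proof.* Assume (i), with reduction (a,b,x). Then x > (b−a)/φ > a, so (x,b) is a critical pair. Both S(x,b) and (b,c) are critical, with first coordinate b and second coordinate congruent to x. They are therefore equal, which is (ii).

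By (1), (ii) implies (iii).

Assume (iii), say t(b,c) = d − λt′ with t′ ∈ J and d ≡ −b. Put x = c−b−d, so that x ≡ c. By (1), t(x,b) = t′. Hence x = (b−t′)/φ > a. In particular t′ is irrational, so t′ < a and x ∈ I(a,b). This is (i). ∎

Call a critical pair a *root* if it is not in the image of S. Since S is injective and increases the first coordinate, every critical pair is Sⁿ(ρ) for a unique root ρ and a unique n ≥ 0.

Call a root (b,c) *small* if b < φ²a, and *large* otherwise. There are at most 2a² small roots. **The exceptional sequences are the S-orbits of the small roots.** Outcomes alternate along them. By Lemma 6, every large root has depth 0 and so is P.

### 3.2 Proof of part 1

Fix residues u, v. On Z = J × {0,1} define the injective map

$$T(t,0)=(f_v(t),1),\qquad T(t,1)=(f_u(t),0).$$

Represent a critical pair of class (u,v) by (t,0), and one of class (v,u) by (t,1), where t is the value of t(·,·) at the pair. If u ≡ v, either label may be used. Under this representation, T describes the action of S.

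The *height* of z ∈ Z is sup{n : z ∈ Tⁿ(Z)}. By injectivity, T increases height by exactly 1. The point (t,0) has height 0 exactly when t ∉ f_u(J). Therefore (t,0) has finite even height exactly when t ∈ W_{u,v}.

Let (b,c) = Sⁿ(ρ) have class (u,v), with ρ a large root. By Lemma 6 the point representing ρ has height 0. So (t(b,c),0) has height n. Since (b,c) is P exactly when n is even, part 1 holds for critical pairs.

A non-critical pair is N and has t(b,c) ∉ J, so part 1 holds for it too.

### 3.3 Proof of parts 2 and 3

We combine two known devices: Schmidt's bound on Galois conjugates [10], and the partition of a piecewise contraction by the preimages of its discontinuities [8]. Let

$$D=\{z\in Z:\ T^n(z)\in\{a\}\times\{0,1\}\text{ for some }n\ge0\}.$$

**The set D is finite.** The first coordinate t of a point of D is obtained from a by repeatedly applying maps t ↦ φ(d−t), with integers 0 < d ≤ φa. So t ∈ ℤ[φ]. Under such a map the Galois conjugate t* becomes λ(t*−d). Since λ(φ²a+φa) = φ²a, induction gives |t*| ≤ φ²a. Only finitely many elements of ℤ[φ] satisfy both 0 < t ≤ a and |t*| ≤ φ²a. Thus D is finite, and it can be computed by taking preimages until no new point appears.

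Define the *cells* to be the points of D and the components of Z∖D. These components are open intervals.

The digit d_u(t) jumps only where f_u(t) = a, and likewise for v. So the digit used by T is constant on each cell. Since T⁻¹(D) ⊂ D, the image of a component is an interval that avoids D. Hence **T maps each cell into a cell, by a map t ↦ d − λt.**

There are finitely many cells. So there are n₀ and an even p > 0 such that, for every cell C and every n ≥ n₀, the sets Tⁿ(C) and Tⁿ⁺ᵖ(C) lie in the same cell. In particular:

> (∗) The sequence of digits d₀, d₁, … used along an orbit depends only on the starting cell, and dₙ₊ₚ = dₙ for n ≥ n₀.

*Part 3.* The set (J∖f_u(J)) × {0} splits into finitely many intervals H, each contained in a cell and with endpoints in ℚ(φ). The set W_{u,v} × {0} is the union of the intervals Tⁿ(H) over these H and all even n.

The indices n < n₀ contribute finitely many intervals. For even n with n₀ ≤ n < n₀+p, the map Tᵖ sends the cell containing Tⁿ(H) into itself. It does so by a map t ↦ ξ + λᵖ(t−ξ) with ξ ∈ ℚ(φ). So the intervals $T^{n+kp}(H)$, k ≥ 0, form a geometric family. Every step of this construction is effective.

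*Part 2.* An exceptional sequence satisfies xₙ₊₂ = xₙ₊₁ + xₙ + dₙ, with (dₙ) as in (∗). Consider the linear map

$$(\gamma_n)\mapsto(\gamma_{n+2}-\gamma_{n+1}-\gamma_n)$$

on p-periodic rational sequences. It is injective, since no non-zero periodic sequence satisfies the Fibonacci recurrence. Hence it is bijective. Choose (γₙ) whose image agrees with (dₙ) for n ≥ n₀. Then xₙ − γₙ satisfies the Fibonacci recurrence for n ≥ n₀, so it equals αFₙ + βFₙ₊₁ there, with α, β rational. Changing finitely many γₙ gives the formula for all n.

### 3.4 Proof of part 4

We use the following standard facts.

- Fibonacci-automatic relations are closed under Boolean operations and projection. They include addition, order and the relation y = ⌊φx⌋ [11].
- Fix a finite alphabet A ⊂ ℤ and j ∈ {0,1}. A finite automaton, reading a word w = w_k…w₀ over A in parallel with the Zeckendorf representation of n, can test whether n = Σ wᵢFᵢ₊ⱼ. This is Frougny's normalisation theorem [4], up to a fixed shift of indices.

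Let A = {−2a, …, 2a}, and for a word w over A put

$$\pi(w)=\Bigl(\sum_i w_iF_i,\ \sum_i w_iF_{i+1}\Bigr).$$

If π(w) = (x,y), then π(wd) = (y, x+y+d). So applying S amounts to appending its digit.

Every critical pair (x,y) equals π(w) for some word w over A. To see this, take the Zeckendorf digits of x as the wᵢ with i ≥ 2. Put w₁ = 0 and w₀ = y − Σ_{i≥2} wᵢFᵢ₊₁. Since |Fᵢ₊₁ − φFᵢ| = λⁱ and Σ_{i≥2} λⁱ = 1, we have |w₀| ≤ a+1 ≤ 2a.

Split the roots into finitely many sets R according to class, cell and outcome. By Lemma 6, each R is defined, up to finitely many pairs, by congruences and by comparisons of y − φx with constants in ℚ(φ). For a constant (m+m′φ)/q with q > 0, this means comparing qy − m with φ(qx+m′). That comparison can be expressed using ⌊φ·⌋. So R is Fibonacci-automatic, and L_R = π⁻¹(R) is a regular language with π(L_R) = R.

By (∗), all roots in R share one eventually periodic digit sequence. Let L′_R consist of its prefixes of even length if these roots are P, and of odd length if they are N. This language is regular. The set of P-pairs is the finite union of the sets π(L_R L′_R), and each of these is Fibonacci-automatic by projection. ∎

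### 3.5 An explicit family

Let b ≡ c ≡ r with 0 ≤ r < λ²a, and put m = a − r. Then m > λa, so f_r(t) = m − λt on all of J. This map has fixed point λm, and J∖f_r(J) = (0, m−λa) ∪ [m,a]. Therefore

$$
W_{r,r}=\lambda m+\bigcup_{k\ge0}\lambda^{2k}\Bigl((-\lambda m,\,-\lambda^3m-\lambda r)\ \cup\ [\lambda^2m,\ \lambda^2m+r]\Bigr).
$$

The only small root in this class is (a+r, 2a+r). Its orbit is

$$(aF_n-m,\ aF_{n+1}-m),\qquad n\ge3.$$

Since a+r < φa, the root has depth 1 if r = 0 and depth 0 otherwise. So these pairs are P for even n when r = 0, and for odd n when r > 0.

Take a = 1 and r = 0. Then W_{0,0} differs from (0,λ) only at the points λ + (−λ)ⁿ = t(Fₙ−1, Fₙ₊₁−1), n ≥ 2. As t is injective on ℤ², a non-exceptional pair is P exactly when 0 < c − φb < λ. This says that b = ⌊φ(c−b)⌋, that is, (b,c) is a Wythoff pair. We recover the main theorem of [3]; its remaining pair (0,1) is the two-heap position (0,1,1).

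For r > 0, in contrast, W_{r,r} consists of infinitely many separated intervals of positive length.

## 4. Proof of Theorem 3

Let y ≡ u and x ≡ v be integers with y > φ²a and 0 < t(x,y) < φa. Thus x is the largest integer congruent to v with φx < y.

There are ⌊y/a⌋ critical pairs (b,c) of class (u,v) with b ≤ y. By Lemma 6, those that are N and have b > φ²a are exactly the images under S of the P-pairs (b′,b) of class (v,u) with φ²a < b ≤ y.

In a critical pair (b′,b) of class (v,u), b is the least integer congruent to u that exceeds φb′. So b ≤ y is equivalent to b′ ≤ x. The pairs with b < φ²a contribute a bounded amount that does not depend on y. Hence

$$\Pi_{u,v}(y)+\Pi_{v,u}(x)=y/a+\kappa_{u,v},$$

where κ_{u,v} is independent of y and bounded by an absolute constant. Equivalently,

$$\Delta_{u,v}(y)+\Delta_{v,u}(x)=\lambda^2\,t(x,y)/a+\kappa_{u,v}. \tag{2}$$

**Upper bound.** The right side of (2) is O(1), and 0 < x < y/φ. After O(1 + log(y/a)) applications of (2), the argument falls below φ²a, where Δ = O(1). Rounding N to the class of u changes Δ_{u,v}(N) by O(1). This proves the first claim.

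**Lower bound.** Let a ≥ 2 and j = ⌊a/2⌋, so that a/3 ≤ j ≤ a/2. Put x₀ = 3a, and choose x₁ ≡ −j with (x₀,x₁) critical. Define xₙ₊₂ = xₙ₊₁ + xₙ + dₙ, where (dₙ) repeats one of the two blocks

$$(a+j,\ a,\ a+j,\ a,\ a+j,\ a)\qquad\text{or}\qquad(a+j,\ a,\ a+j,\ a,\ j,\ a).$$

In both cases xₙ ≡ 0 for even n and xₙ ≡ −j for odd n. Put tₙ = t(xₙ,xₙ₊₁). By (1), tₙ₊₁ = dₙ − λtₙ.

We check that 0 < tₙ < φa for all n. Suppose that n is even and 0 < tₙ < a, as holds for n = 0.

- If dₙ = a+j, then 0 < tₙ₊₁ < 3a/2 < φa. Hence tₙ₊₂ = a − λtₙ₊₁ lies in (0,a). Moreover tₙ₊₂ = λ²a − λj + λ²tₙ < 0.18a + 0.39tₙ. So two such double steps lead to a value below a/2.
- The digit dₙ = j occurs only after two such double steps, so then tₙ < a/2. Since λ/2 < 1/3, we get 0 < tₙ₊₁ < a, and then 0 < tₙ₊₂ < a.

So (2) applies to every pair (xₙ,xₙ₊₁). Also φxₙ < xₙ₊₁ < φxₙ + φa, which gives xₙ = Θ(aφⁿ).

Sum (2) with signs (−1)ⁿ over 0 ≤ n < 6k. The left side telescopes to Δ_{0,−j}(x₀) − Δ_{0,−j}(x_{6k}). On the right, dₙ = tₙ₊₁ + λtₙ gives

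$$\sum_{n<6k}(-1)^nd_n=-\lambda^2\sum_{n<6k}(-1)^nt_n+O(a).$$

Therefore

$$\Delta_{0,-j}(x_{6k})=\frac1a\sum_{n<6k}(-1)^nd_n-3k(\kappa_{-j,0}-\kappa_{0,-j})+O(1).$$

The values of the right side for the two blocks differ by k + O(1). So for each k, one of them has absolute value at least k/2 − O(1). Since x_{6k} = Θ(aφ^{6k}) for both blocks, the second claim follows. ∎

## 5. Proof of Theorem 4

### 5.1 Two heaps

Consider the version of Euclid in which both heaps must stay positive. Nivasch [7] proved that the position (x,y) has Sprague–Grundy value e(x,y) = ⌊|y/x − x/y|⌋.

For x,y ≥ 1, the Zeruclid position (0,x,y) has the same options together with at least one single-heap option. Every single heap has value 1. By induction, G(0,x,y) is 0 if e(x,y) = 0, and e(x,y)+1 otherwise.

Let α_k > 1 solve α_k − 1/α_k = k. For k ≥ 1 we have

$$\varphi\le\alpha_k<k+1,\qquad \alpha_{k+1}-\alpha_k<1,\qquad \frac1{\alpha_k}-\frac1{\alpha_{k+1}}<\frac1{\alpha_1\alpha_2}<\frac13 .$$

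Fix g ≥ 1. These inequalities give the following.

> (†) For x ≥ 1, the integers y ≥ 1 with G(0,x,y) = g lie in two intervals: one of length less than x/3 inside (0, λx), and one of length less than x inside (φx, (g+1)x).

### 5.2 A counting lemma

In this section triples need not be sorted.

**Lemma 7.** *Let x ≥ a ≥ 1. Let Y be a set of integers y ≥ a in one residue class modulo a. Assume that G(a,x,y′) ≠ g whenever y ∈ Y, y′ ≡ y and 0 ≤ y′ ≤ y. Then all but at most g + x/a − 1 elements y of Y satisfy one of the following:*

*(A) G(a, x mod a, y) = g;*

*(B) G(0,x,y) = g, and G(a,x′,y) ≠ g for all x′ ≡ x with 0 ≤ x′ < x.*

*Proof.* Any two positions (a,x,y) with y ∈ Y are joined by a move. So at most g of them have value less than g. Each of the others has value greater than g, and so has an option of value g. By hypothesis this option does not lower y.

There are at most x/a − 1 integers x′ ≡ x with a ≤ x′ < x. For each of them, G(a,x′,y) = g holds for at most one y ∈ Y. Discard these y too. For each remaining y, an option of value g either lowers x to x mod a or removes a. So (A) or (B) holds. ∎

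### 5.3 Proof of part 1

**Step 1: a linear bound.** For 0 ≤ a ≤ b with b ≥ 1, let L(a,b) be the supremum of those c with G(a,b,c) = g, or 0 if there are none. By (†), L(0,b) ≤ (g+1)b. We claim that

$$L(a,b)\le 3b+22ga\qquad(1\le a\le b). \tag{3}$$

Let r = b mod a, and assume inductively that L(r,a) is finite. Suppose G(a,b,c) = g. Apply Lemma 7 with x = b and

$$Y=\{y\equiv c:\ b+L(r,a)<y<c\}.$$

No element satisfies (A). By (†), at most b/a + 1 elements satisfy (B). So |Y| ≤ g + 2b/a. Since |Y| ≥ (c − b − L(r,a))/a − 1, we obtain

$$L(a,b)\le L(r,a)+3b+(g+1)a .$$

Iterate this along the Euclidean algorithm r₀ = b, r₁ = a, r₂ = r, …. Since rᵢ₊₂ ≤ rᵢ/2, we have Σ_{i≥1} rᵢ ≤ 4a. The final term L(0, gcd(a,b)) is at most (g+1)a. Hence L(a,b) ≤ 3b + 12a + 5(g+1)a, which gives (3).

In particular,

$$L(r,a)\le 25ga\qquad(0\le r<a). \tag{4}$$

So in Lemma 7 at most 25g elements satisfy (A), and

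$$|Y|\le x/a+26g-1+\#\{y\in Y:\ \text{(B) holds}\}. \tag{5}$$

**Step 2: a slope below φ.** Fix x ≥ a and a residue class. By (†), the right side of (5) is finite. So the class contains some y ≥ 0 with G(a,x,y) = g. This y is unique, since two such positions would be joined by a move. We claim that

$$y\le\max(3x/2,\ 526ga). \tag{6}$$

For x ≤ 168ga this follows from (3). Suppose that x > 168ga and y > 3x/2. Let Y be the part of the class lying in [a, 3x/2]. Since 3/2 < φ, (†) and (5) give

$$\frac{3x}{2a}-2\le |Y|\le \frac xa+26g+\frac{x}{3a}.$$

Then x ≤ 6(26g+2)a ≤ 168ga, a contradiction.

**Step 3: slope 1.** Let G(a,b,c) = g with 1 ≤ a ≤ b ≤ c. If b ≤ 526ga, then (6) gives c − b ≤ 526ga.

Otherwise (6) gives c ≤ 3b/2. Take x = b and Y = {y ≡ c : a ≤ y < c}. Suppose y ∈ Y has G(0,b,y) = g. By (†), y < λb. Apply Step 2 with y as the fixed heap. It gives an x′ ≡ b with G(a,x′,y) = g and

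$$0\le x'\le\max(3y/2,\ 526ga)<b.$$

So no element of Y satisfies (B). Now (5) gives c/a − 2 ≤ b/a + 26g − 1, and hence c − b ≤ 27ga. ∎

### 5.4 Proof of part 2

We use a finite-state argument in the style of Landman [6]. Fix residues 0 ≤ r,s < a. For i,j ≥ 0, let M(i,j) = G(a, r+ia, s+ja) if this value lies in {1,…,g}, and let M(i,j) be blank otherwise.

Apply part 1 and (4) to each of the values 1,…,g. They give a K such that M(i,j) is blank whenever |i−j| > K.

If i is large and |i−j| ≤ K, the ratio of the two large heaps lies in (λ,φ). Removing a then gives an option of value 0. So M(i,j) is the least element of {1,…,g} that occurs neither as M(i′,j) with i′ < i nor as M(i,j′) with j′ < j. It is blank if there is no such element.

Put Vᵢ = (M(i,i+k))_{|k|≤K}. For large i, the rule above expresses Vᵢ as a fixed function of the preceding 2K vectors. These vectors range over a finite set, so (Vᵢ) is eventually periodic. Take p to be a times a common period for all a² choices of (r,s). ∎

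We do not obtain a formula for the full Sprague–Grundy function, and the game on four or more heaps remains open.
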